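\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\stat}{\operatorname{stat}_\eta}
\newcommand{\Gll}{\mathcal G^{\lambda;\lambda}_{\pi,\sigma}}
\newcommand{\Gnl}{\mathcal G^{\nu;\lambda}_{\pi,\sigma}}
\newcommand{\cl}{c^\lambda_{\pi,\sigma}}
\newcommand{\tl}{t^\lambda_{\pi,\sigma}}

\title[The top-degree part in the Matchings-Jack Conjecture]{The top-degree part in the Matchings-Jack Conjecture via pairs of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

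\begin{abstract}
Goulden and Jackson conjectured that the connection coefficients $\cl$ of Jack symmetric functions count matchings, weighted by powers of $\beta=\alpha-1$. Burchardt found two combinatorial expressions for the coefficient of the highest power of $\beta$ allowed by the bound of Dołęga and Féray. We give a short proof of his theorem. Letting $\alpha\to\infty$ in the definition of Jack polynomials shows that this coefficient counts pairs of permutations with prescribed orbits, and both expressions follow by direct counting. We also show that the original criterion for attaining the bound needs an extra condition, and we prove the corrected criterion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack polynomials}
Jack polynomials $J_\rho=J^{(\alpha)}_\rho$ form a basis of the symmetric functions which depends on a parameter $\alpha>0$ \cite[Section VI.10]{Mac95}. Suitably scaled, they are the Schur functions at $\alpha=1$ and the zonal polynomials at $\alpha=2$, and they tend to the monomial symmetric functions as $\alpha\to\infty$. Our argument is based on this last degeneration.

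\subsection{Connection coefficients for Jack symmetric functions}
For partitions $\pi,\sigma,\lambda$ of $n\ge1$, Goulden and Jackson \cite{GJ96} defined $\cl$ by
\begin{equation}\label{eq:def}
\sum_{\rho\vdash n}\frac{J_\rho(\mathbf x)J_\rho(\mathbf y)J_\rho(\mathbf z)}{\langle J_\rho,J_\rho\rangle_\alpha}
=\sum_{\pi,\sigma,\lambda\vdash n}\frac{\cl}{\alpha^{\ell(\lambda)}z_\lambda}\,
p_\pi(\mathbf x)p_\sigma(\mathbf y)p_\lambda(\mathbf z);
\end{equation}
the notation is recalled in Section~\ref{sec:prelim}. Dołęga and Féray \cite{DF16} proved that $\cl$ is a polynomial in $\beta:=\alpha-1$ with rational coefficients, of degree at most
\[
d=d(\pi,\sigma;\lambda):=n+\ell(\lambda)-\ell(\pi)-\ell(\sigma).
\]
We use polynomiality only in order to speak of the coefficient of $\beta^d$. The degree bound will come out of the proof.

\subsection{Matchings}
A \emph{matching} is a partition of the set $\{1,\hat1,\dots,n,\hat n\}$ into pairs. The union of matchings $\delta_1,\delta_2,\dots$ is a graph on this set. Halving the sizes of its components gives a partition $\Lambda(\delta_1,\delta_2,\dots)$ of $n$. The \emph{bipartite} matchings are those of the form
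\[
\delta(u):=\big\{\{i,\widehat{u(i)}\}:i\in[n]\big\},\qquad u\in\mathfrak S_n .
\]
Put $\epsilon:=\delta(\mathrm{id})$ and $\delta_\lambda:=\delta(\gamma_\lambda)$, where
$\gamma_\lambda:=(1,\dots,\lambda_1)(\lambda_1+1,\dots,\lambda_1+\lambda_2)\cdots$.
Let $\mathcal G^\lambda_{\pi,\sigma}$ be the set of matchings $\delta$ with $\Lambda(\delta,\epsilon)=\pi$ and $\Lambda(\delta,\delta_\lambda)=\sigma$. Let $\mathcal G^{\lambda;\mu}_{\pi,\sigma}$ be its subset defined by $\Lambda(\delta,\epsilon,\delta_\lambda)=\mu$.

\subsection{Matchings-Jack Conjecture}
At $\beta=1$ the polynomial $\cl$ counts $\mathcal G^\lambda_{\pi,\sigma}$, and at $\beta=0$ it counts the bipartite matchings in this set \cite{GJ96}. The \emph{Matchings-Jack Conjecture} asserts that $\cl$ is the generating polynomial of a statistic on $\mathcal G^\lambda_{\pi,\sigma}$ which vanishes exactly on bipartite matchings. Ben Dali \cite{BD23} proved that the coefficients of $\cl$ are integers. To our knowledge their non-negativity is still open; see \cite{Moz26,Thi26} for recent refinements of the conjecture.

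\subsection{The main result}
The \emph{orbits} of a pair of permutations are the orbits of the group they generate. Let $T^\lambda_{\pi,\sigma}$ be the set of pairs $(u,v)\in\mathfrak S_n^2$ with cycle types $\pi$ and $\sigma$ whose orbits have sizes $\lambda_1,\lambda_2,\dots$. Put
\[
\tl:=\frac{z_\lambda}{n!}\,\big|T^\lambda_{\pi,\sigma}\big| .
\]
We write $\nu\preceq\lambda$, and call $\nu$ a \emph{subpartition} of $\lambda$, if $\lambda$ arises from $\nu$ by merging parts. Unhandled matchings and the statistic $\stat$ are defined in Section~\ref{sec:measure}.

\begin{theorem}\label{thm:main}
Let $\pi,\sigma,\lambda\vdash n$.
\begin{enumerate}[\upshape(a)]
\item The coefficient $[\beta^d]\cl$ equals
\[
\tl=\big|\{\delta\in\Gll:\delta\text{ is unhandled}\}\big|
=\sum_{\nu\preceq\lambda}\frac{z_\lambda}{z_\nu}\big|\{\delta\in\Gnl:\delta\text{ is bipartite}\}\big| .
\]
\item For every choice $\eta$ of measures of non-orientability, the statistic $\stat\colon\Gll\to\mathbb N_0$ vanishes exactly on bipartite matchings, and
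\[
[\beta^d]\cl=[\beta^d]\sum_{\delta\in\Gll}\beta^{\stat(\delta)} .
\]
\item We have $[\beta^d]\cl\ne0$ if and only if the parts of $\pi$ and of $\sigma$ can be distributed into partitions $\pi^i,\sigma^i\vdash\lambda_i$, for $1\le i\le\ell(\lambda)$, in such a way that
\begin{equation}\label{eq:crit}
\ell(\pi^i)+\ell(\sigma^i)\le\lambda_i+1\qquad\text{for every }i.
\end{equation}
\end{enumerate}
\end{theorem}

This is Burchardt's theorem \cite[Theorem 1.5]{Bur}, with one necessary correction.

\begin{remark}
The criterion stated there is $\pi,\sigma\preceq\lambda$, which is (c) without \eqref{eq:crit}. That condition is necessary but not sufficient. Take $\pi=\sigma=(4,1,1)$ and $\lambda=(4,2)$, so that $d=2$. The only distribution has $\pi^2=\sigma^2=(1,1)$ and violates \eqref{eq:crit}. Hence $[\beta^2]\cl=0$. Here $\cl$ is not the zero polynomial, because $(1\,2\,3\,4)(1\,5\,2\,6)=(1\,5\,3\,4)(2\,6)$ gives $\cl(0)>0$. If $\pi$ and $\sigma$ have no parts equal to $1$, then \eqref{eq:crit} is automatic and the two criteria agree.
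\end{remark}

\subsection{Earlier proofs}
We know of two earlier proofs. The first \cite[Sections 5--6]{Bur} passes to normalized Jack characters indexed by partitions of all sizes. It uses their characterization as shifted symmetric functions, the degree estimates of \cite{DF16} for their structure constants, and an enumeration of collections of maps. It also yields a formula for those structure constants, which we do not need. The second \cite[Appendix]{Bur} starts from Dołęga's theorem \cite{Dol17}, which covers $\lambda=(n)$, and extends it by means of the degree bound of \cite{DF17} in the $b$-Conjecture. Both proofs reach unhandled matchings through Dołęga's bijection between orientable maps and unhandled unicellular maps.

We use none of these results, but we keep several ideas. Comparing leading terms in a product of Jack characters is Burchardt's strategy, and Lemma~\ref{lem:char} is the equal-size case of his formula in \cite[Section 6.2]{Bur}. What is different here is that this case suffices and follows directly from orthogonality, after which the product rule just sorts pairs of permutations by their orbits. Lemma~\ref{lem:count} is an enumerative substitute for Dołęga's bijection. The idea of counting the choices at each edge insertion appears in the work of Czyżewska-Jankowska and Śniady \cite{CJS17}.

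\subsection{Organisation of the paper}
Section~\ref{sec:prelim} introduces the notation and interprets $\tl$ in terms of graphs. Sections~\ref{sec:maps} and~\ref{sec:measure} identify $\tl$ with the two counts of matchings. Section~\ref{sec:jack} identifies it with $[\beta^d]\cl$ and completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
The number of parts of $\lambda\vdash n$ is $\ell(\lambda)$, and the number of permutations of cycle type $\lambda$ is $n!/z_\lambda$. The dominance order is denoted by $\le$. If $\nu\preceq\lambda$ and $\nu\neq\lambda$, then $\nu<\lambda$ and $\ell(\nu)>\ell(\lambda)$.

\subsection{Jack polynomials}
Let $m_\rho$ and $p_\pi$ be the monomial and power-sum symmetric functions. The coefficient $[m_\rho]p_\pi$ is non-zero exactly when $\pi\preceq\rho$. The scalar product $\langle\cdot,\cdot\rangle_\alpha$ makes the $p_\pi$ orthogonal, with $\langle p_\pi,p_\pi\rangle_\alpha=\alpha^{\ell(\pi)}z_\pi$. The monic Jack polynomials are the orthogonal basis of the form
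\[
P_\rho=m_\rho+\sum_{\mu<\rho}a_{\rho\mu}\,m_\mu .
\]
The polynomial $J_\rho$ is the multiple of $P_\rho$ with $[m_{1^n}]J_\rho=n!$, or equivalently with $[p_{1^n}]J_\rho=1$.

\subsection{Pairs of permutations and graphs}
Let $X=\{X_1,X_2,\dots\}$ be a set-partition of $[n]$ with $|X_i|=\lambda_i$. Let $T^X_{\pi,\sigma}$ consist of the pairs in $T^\lambda_{\pi,\sigma}$ whose orbits are the blocks of $X$.

\begin{observation}\label{ob:orbits}
We have $|T^X_{\pi,\sigma}|=\tl\prod_i(\lambda_i-1)!$.
\end{observation}

\begin{proof}
The product counts the permutations whose orbits are the blocks of $X$. By conjugation, $|T^X_{\pi,\sigma}|$ also depends only on $\lambda$. Summed over all $X$ with these block sizes, the two numbers give $n!/z_\lambda$ and $|T^\lambda_{\pi,\sigma}|$ respectively.
\end{proof}

Our graphs may have multiple edges but no loops. A pair $(u,v)$ defines a bicoloured graph with edge set $[n]$: its black vertices are the orbits of $u$, its white vertices are the orbits of $v$, and the edge $j$ joins the two vertices containing $j$. The components of this graph correspond to the orbits of $(u,v)$. To recover the pair from the graph $G$, one chooses a cyclic order of the edges at each vertex. This can be done in
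\[
w(G):=\prod_{x}(\deg x-1)!
\]
ways. Let $\Gamma^X_{\pi,\sigma}$ be the set of bicoloured graphs with edge set $[n]$, black degrees $\pi$ and white degrees $\sigma$, whose components have edge sets $X_1,X_2,\dots$. Observation~\ref{ob:orbits} becomes
\begin{equation}\label{eq:graphs}
\tl\prod_i(\lambda_i-1)!=\sum_{G\in\Gamma^X_{\pi,\sigma}}w(G).
\end{equation}

The next fact is a standard application of edge switching.

\begin{observation}\label{ob:exist}
For $\pi,\sigma\vdash m$, a connected bicoloured graph with black degrees $\pi$ and white degrees $\sigma$ exists if and only if $\ell(\pi)+\ell(\sigma)\le m+1$.
\end{observation}

\begin{proof}
A connected graph with $m$ edges has at most $m+1$ vertices. Conversely, assume the inequality, and take a graph with these degrees and with as few components as possible. Suppose it is disconnected. It has too few vertices to be a forest, so some edge $xy$ lies on a cycle. Take an edge $x'y'$ in another component, where $x$ and $x'$ are black. Replacing these two edges by $xy'$ and $x'y$ keeps the degrees and merges the two components, a contradiction.
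\end{proof}

\section{Matchings and maps}\label{sec:maps}

\subsection{Bipartite matchings}

\begin{proposition}\label{prop:bip}
We have $\displaystyle \tl=\sum_{\nu\preceq\lambda}\frac{z_\lambda}{z_\nu}\big|\{\delta\in\Gnl:\delta\text{ is bipartite}\}\big|$.
\end{proposition}

\begin{proof}
Let $\delta=\delta(u)$ and $v=u^{-1}\gamma_\nu$. Then $\Lambda(\delta,\epsilon)$ and $\Lambda(\delta,\delta_\nu)$ are the cycle types of $u$ and $v$, and $\Lambda(\delta,\epsilon,\delta_\nu)$ lists the orbit sizes of $(u,v)$. Thus the bipartite matchings in $\Gnl$ correspond to the pairs in $T^\lambda_{\pi,\sigma}$ with $uv=\gamma_\nu$. By conjugation, each of the $n!/z_\nu$ permutations of type $\nu$ is the product of equally many pairs in $T^\lambda_{\pi,\sigma}$. Only types $\nu\preceq\lambda$ occur, so summing over them gives $|T^\lambda_{\pi,\sigma}|$.
\end{proof}

\subsection{Maps}
A \emph{map} is a connected graph cellularly embedded in a closed surface, orientable or not, up to homeomorphism. We view it as a ribbon graph: vertices are discs, edges are ribbons, and faces correspond to boundary circles. It is \emph{unicellular} if it has one face. A \emph{root} is a corner together with a direction along its boundary circle. It determines the \emph{root vertex}, and the \emph{root edge}, which is the first edge met in that direction. A rooted map has no non-trivial automorphism. The map with one vertex and no edges counts as a single rooted map with one face.

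\subsection{Matchings and lists of maps}\label{sec:lists}
We recall the classical encoding of maps by matchings. Turn the $i$-th cycle of $\epsilon\cup\delta_\lambda$ into a $2\lambda_i$-gon. Its sides are the elements of the cycle, its black corners are the pairs of $\epsilon$, and its white corners are the pairs of $\delta_\lambda$. If $j$ is its least label, root it at the corner $\{\hat j,j\}$, directed towards the side $j$. A matching $\delta$ prescribes a gluing of the sides which respects the colours. The black vertices of the result have degrees $\Lambda(\delta,\epsilon)$, and the white ones have degrees $\Lambda(\delta,\delta_\lambda)$.

We have $\Lambda(\delta,\epsilon,\delta_\lambda)=\lambda$ exactly when each polygon is glued only to itself. So we obtain a bijection
\[
\delta\longmapsto M_\delta=(M_1,\dots,M_{\ell(\lambda)})
\]
from $\Gll$ to the lists of unicellular bicoloured maps, rooted at black vertices, in which $M_i$ has $\lambda_i$ edges and the black and white degrees of the whole list are $\pi$ and $\sigma$. Its inverse cuts each $M_i$ along the edges and labels the sides starting from the root.

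In the direction of the root, sides without a hat run from black to white, and sides with a hat run from white to black. A glued polygon is orientable exactly when any two identified sides run in opposite directions. Hence $\delta$ is bipartite if and only if every $M_i$ is orientable.

\section{Measures of non-orientability and non-bipartiteness}\label{sec:measure}

\subsection{Root deletion}
Let $M$ be a rooted map with root vertex $x$, of either colour, and root edge $e=xy$. The root of $M$ induces a root of the component of $x$ in $M\setminus e$. If $M\setminus e$ is disconnected, then $e$ is a \emph{bridge}, and the component of $y$ is rooted by the directed corner which follows the root in $M$. Otherwise $e$ is a \emph{border}, a \emph{twisted edge} or a \emph{handle}, according as its deletion changes the number of faces by $-1$, $0$ or $+1$. We call $M$ \emph{unhandled} if no handle appears when this deletion is repeated in all components until no edge is left.

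The deletion is reversed by gluing a ribbon back in. There are two cases.
\begin{enumerate}[(R1)]
\item Any two rooted maps $M',M''$ arise from exactly one $M$ whose root edge is a bridge: join the root corners by a ribbon so that the directions agree. This merges two boundary circles. So $M$ is unicellular, or orientable, exactly when both $M'$ and $M''$ are.
\item If $e$ is not a bridge, then $M$ corresponds bijectively to the following data: the rooted map $M\setminus e$, a corner of it at $y$, and one of the two ways of gluing a ribbon between this corner and the root corner. If these corners lie on different boundary circles, both gluings merge them and give handles. If they lie on the same circle, the gluing that respects its direction splits it and gives a border, while the other leaves one circle and gives a twisted edge. If $M\setminus e$ is orientable, exactly one gluing is orientable, and it respects the boundary orientation, so it does not give a twisted edge.
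\end{enumerate}

\begin{definition}[La Croix {\cite[Definition 4.1]{LC09}}]\label{def:eta}
A \emph{measure of non-orientability} is a function $\eta$ on rooted maps which is $0$ on the map without edges and obeys the following recursion. For a bridge, $\eta(M)=\eta(M')+\eta(M'')$. Otherwise $\eta(M)-\eta(M\setminus e)$ is $0$ for a border and $1$ for a twisted edge. For the two gluings of a handle this difference takes the values $0$ and $1$ in either order, except that an orientable gluing must receive $0$.
\end{definition}

\begin{definition}
A matching $\delta\in\Gll$ is \emph{unhandled} if all maps $M_i$ in $M_\delta$ are unhandled. Given measures of non-orientability $\eta=(\eta_1,\dots,\eta_{\ell(\lambda)})$, we put $\stat(\delta):=\sum_i\eta_i(M_i)$.
\end{definition}

\subsection{Unhandled and unicellular maps}
A \emph{map on} a graph $G$ is a map whose underlying graph has been identified with $G$.

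\begin{lemma}\label{lem:count}
Let $e=xy$ be an edge of a connected graph $G$. There are exactly $w(G)$ unhandled unicellular maps on $G$ with root vertex $x$ and root edge $e$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. Let $U(H,s)$ be the number of unhandled unicellular maps on $H$ with root vertex $s$. If $H$ is connected and has fewer edges than $G$, summing over the root edge gives
\[
U(H,s)=(\deg_H s)!\prod_{r\ne s}(\deg_H r-1)! ,
\]
and this also holds when $H$ is a single vertex. Put $a=\deg_G x$ and $b=\deg_G y$, and write $w(G)=(a-1)!\,(b-1)!\,R$.

Suppose that $G\setminus e$ has two components $G'\ni x$ and $G''\ni y$. By (R1), the required number is
\[
U(G',x)\,U(G'',y)=(a-1)!\,(b-1)!\,R .
\]

Suppose that $G\setminus e$ is connected. The root edge of a unicellular map is never a border. So $M$ is unhandled and unicellular exactly when $M\setminus e$ is so and $e$ is twisted. By (R2), each of the $b-1$ corners of a unicellular $M\setminus e$ at $y$ admits exactly one twisted gluing. The required number is therefore
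\[
(b-1)\,U(G\setminus e,x)=(b-1)\,(a-1)!\,(b-2)!\,R=w(G).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:unh}
There are exactly $\tl$ unhandled matchings in $\Gll$.
\end{proposition}

\begin{proof}
Fix $X$ as in \eqref{eq:graphs}. For an unhandled $\delta$, label the edges of each $M_i$ bijectively by $X_i$, giving the root edge the label $\min X_i$. Rooted maps have no automorphisms, so each $\delta$ yields $\prod_i(\lambda_i-1)!$ distinct labelled lists. The underlying graph of a labelled list belongs to $\Gamma^X_{\pi,\sigma}$. By Lemma~\ref{lem:count}, applied in each component to the least edge and its black end, each $G\in\Gamma^X_{\pi,\sigma}$ underlies exactly $w(G)$ labelled lists. Comparison with \eqref{eq:graphs} gives the claim.
\end{proof}

\subsection{The statistic on matchings}
The properties of $\eta$ used below are known \cite{LC09,Dol17}. We include their proofs.

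\begin{proposition}\label{prop:stat}
Let $\delta\in\Gll$. Then $\stat(\delta)=0$ if and only if $\delta$ is bipartite. Moreover $\stat(\delta)\le d$, with equality if and only if $\delta$ is unhandled.
\end{proposition}

\begin{proof}
For the first claim it suffices, by Section~\ref{sec:lists}, to show that a measure $\eta$ vanishes exactly on orientable maps. We use induction on the number of edges. For a bridge, apply (R1). Otherwise, if $M\setminus e$ is non-orientable, then so is $M$, and $\eta(M)\ge\eta(M\setminus e)>0$. If $M\setminus e$ is orientable, then by (R2) and Definition~\ref{def:eta} the orientable gluing has value $0$ and the other has value $1$.

For the second claim, delete all $n$ edges of $M_\delta$ by repeated root deletion. The number of components grows from $\ell(\lambda)$ to $\ell(\pi)+\ell(\sigma)$, so exactly $d$ of the deleted edges are not bridges. Each of these contributes $0$ or $1$ to $\stat(\delta)$, and bridges contribute nothing. The number of faces minus the number of components is $0$ at the start and at the end. It rises by one at a handle, falls by one at a border, and is otherwise unchanged. So there are as many borders as handles. If there are none, all $d$ edges are twisted and $\stat(\delta)=d$. Otherwise some border contributes $0$, and $\stat(\delta)<d$.
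\end{proof}

\section{Jack characters and the top-degree part}\label{sec:jack}

\subsection{Jack characters}
Put $\theta_\pi(\rho):=[p_\pi]J_\rho$. Extract the coefficient of $p_\pi(\mathbf x)p_\sigma(\mathbf y)$ in \eqref{eq:def} and take the scalar product with $J_\rho(\mathbf z)$. This gives the product formula of \cite{DF16}:
\begin{equation}\label{eq:prod}
\theta_\pi(\rho)\,\theta_\sigma(\rho)=\sum_{\lambda\vdash n}\cl\,\theta_\lambda(\rho)\qquad(\rho\vdash n).
\end{equation}

\subsection{The limit of Jack characters}
All limits below are taken coefficientwise as $\alpha\to\infty$. The first lemma is classical \cite[Chapter VI]{Mac95}.

\begin{lemma}\label{lem:limit}
We have $P_\rho\to m_\rho$.
\end{lemma}

\begin{proof}
Inverting the triangular matrix $([m_\mu]p_\pi)$ writes $m_\mu$ as a combination of the $p_\pi$ with $\pi\succeq\mu$, in which $p_\mu$ does occur. Hence $\alpha^{-\ell(\nu)}\langle m_\mu,m_\nu\rangle_\alpha$ has a finite limit, which is zero unless $\mu\preceq\nu$ and is positive for $\mu=\nu$. By triangularity, $P_\rho$ is orthogonal to every $m_\nu$ with $\nu<\rho$, so
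\[
\sum_{\mu<\rho}a_{\rho\mu}\,\alpha^{-\ell(\nu)}\langle m_\mu,m_\nu\rangle_\alpha
=-\alpha^{-\ell(\nu)}\langle m_\rho,m_\nu\rangle_\alpha\qquad(\nu<\rho).
\]
The matrix of this system tends to an invertible triangular matrix, and the right-hand side tends to $0$. Thus $a_{\rho\mu}\to0$.
\end{proof}

A \emph{$\rho$-colouring} of $[n]$ gives colour $i$ to exactly $\rho_i$ elements. Let $N_\pi(\rho)$ be the number of permutations of type $\pi$ which preserve a fixed $\rho$-colouring. It is non-zero exactly when $\pi\preceq\rho$, so the matrix $(N_\pi(\rho))_{\pi,\rho\vdash n}$ is invertible.

\begin{lemma}\label{lem:char}
We have $\alpha^{\ell(\pi)-n}\,\theta_\pi(\rho)\to N_\pi(\rho)$.
\end{lemma}

\begin{proof}
Write $p_\pi=\sum_\rho L_{\pi\rho}P_\rho$. By Lemma~\ref{lem:limit}, $L_{\pi\rho}\to[m_\rho]p_\pi$. Taking the scalar product with $J_\rho$ gives
\[
\alpha^{\ell(\pi)}z_\pi\,\theta_\pi(\rho)=L_{\pi\rho}\,\langle P_\rho,J_\rho\rangle_\alpha .
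\]
Divide by the same identity for $\pi=1^n$, whose left-hand side is $\alpha^n n!$. We get
\[
\alpha^{\ell(\pi)-n}\,\theta_\pi(\rho)=\frac{n!}{z_\pi}\,\frac{L_{\pi\rho}}{L_{1^n\rho}}
\longrightarrow\frac{n!}{z_\pi}\,\frac{[m_\rho]p_\pi}{[m_\rho]p_{1^n}} .
\]
Now $[m_\rho]p_\pi$ counts the $\rho$-colourings preserved by a given permutation of type $\pi$, and $[m_\rho]p_{1^n}$ counts all $\rho$-colourings. Counting in two ways the pairs formed by a permutation of type $\pi$ and a $\rho$-colouring it preserves, we see that the limit is $N_\pi(\rho)$.
\end{proof}

\subsection{The top-degree part of connection coefficients}

\begin{proposition}\label{prop:top}
We have $\alpha^{-d(\pi,\sigma;\lambda)}\cl\to\tl$.
\end{proposition}

\begin{proof}
Put $\bar\theta_\pi:=\alpha^{\ell(\pi)-n}\theta_\pi$. For fixed $\pi$ and $\sigma$, equation \eqref{eq:prod} is the square linear system
\[
\bar\theta_\pi(\rho)\,\bar\theta_\sigma(\rho)=\sum_{\lambda\vdash n}\big(\alpha^{-d(\pi,\sigma;\lambda)}\cl\big)\,\bar\theta_\lambda(\rho)\qquad(\rho\vdash n).
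\]
By Lemma~\ref{lem:char} its matrix tends to the invertible matrix $(N_\lambda(\rho))$, and its left-hand side tends to $N_\pi(\rho)N_\sigma(\rho)$. So its solution tends to the unique solution of the limiting system, and it remains to check that
\[
N_\pi(\rho)\,N_\sigma(\rho)=\sum_{\lambda\vdash n}\tl\,N_\lambda(\rho).
\]
Fix a $\rho$-colouring. A permutation, or a pair of permutations, preserves it exactly when all its orbits are monochromatic. The identity is therefore the sum of Observation~\ref{ob:orbits} over all set-partitions $X$ with monochromatic blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cl$ is a polynomial in $\beta=\alpha-1$, Proposition~\ref{prop:top} shows that it has no term of degree above $d$ and that $[\beta^d]\cl=\tl$. Propositions~\ref{prop:unh} and~\ref{prop:bip} now give (a). Part (b) follows from (a) and Proposition~\ref{prop:stat}. Finally, by \eqref{eq:graphs}, we have $\tl\ne0$ exactly when $\Gamma^X_{\pi,\sigma}$ is non-empty. Applying Observation~\ref{ob:exist} to each component gives (c).
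\end{proof}

\end{document}
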